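\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LOP}{\textnormal{\textsc{LOP}}}
\newcommand{\SA}{\textnormal{\textsc{StrongAvoid}}}
\newcommand{\LN}{\textnormal{\textsc{LeastNumber}}}
\newcommand{\TF}{\mathsf{TF}\Sigma_2}
\newcommand{\pe}{\tilde{\mathbb E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\polylog}{polylog}

\title{Turing Separations above TFNP from Adaptive Pseudo-Expectations}
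\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fleming, G\'al, Imrek, and Marciot showed that the Linear Ordering Principle has no efficient black-box many-one reduction to Strong Avoid. We extend this separation to Turing reductions, with an optimal dependence on the number of elements. Finding the minimum of a linear order on $n$ elements requires $\Omega(n/d^5)$ adaptive calls to Strong Avoid instances computed by decision trees of depth $d$, however large the instances are. The same argument applies to every oracle whose totality has low-degree Sherali-Adams proofs.

We also show that Least Number does not many-one reduce to Strong Avoid, which answers a question of the same authors. The trade-off is tight: reductions of depth $d$ need, and can do with, $2^{\Theta(n/d)}$ holes. Since logarithmically many adaptive calls solve Least Number, black-box Strong Avoid is not Turing-closed.
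\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The class $\TF$ consists of the total search problems whose solutions can be checked in $\mathsf{coNP}$. Kleinberg et al.~\cite{KKMP21} found that many of its natural members reduce to one problem, which expresses the union bound.

\paragraph{Strong Avoid.} Given a map $C:[M]\to[M+1]$ from pigeons to holes, find a hole that receives no pigeon.

\medskip\noindent
A second problem was brought to prominence by Korten and Pitassi~\cite{KP24}, who used it to prove circuit lower bounds.

\paragraph{Linear Ordering Principle (LOP).} Given a binary relation $\prec$ on $[n]$, find a minimum element, or at most three elements witnessing that $\prec$ is not a strict linear order.

\medskip\noindent
Fleming, G\'al, Imrek, and Marciot~\cite{FGIM26} proved that $\LOP\notin\SA^{dt}$, the class of problems with efficient decision tree reductions to $\SA$. These reductions are many-one, so they consult the oracle once. An algorithm that can consult it repeatedly has considerably more to work with: it can simulate $\mathsf{NP}$ queries, run binary searches, and build each instance from the holes it has already received. Our main result is that this saves at most a polylogarithmic factor over brute force. The \emph{depth} of a call is the number of input bits needed to determine where one pigeon goes.

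\begin{theorem}\label{thm:main}
Every black-box Turing reduction from $\LOP$ on $n$ elements to $\SA$ whose calls have depth at most $d\ge1$ makes at least
\[ \frac{\lfloor n/2\rfloor}{10^5\,d^5} \]
calls. This holds for calls of arbitrary size, and even if the input is promised to be a linear order and only the parity of its minimum is required.
\end{theorem}

The minimum of a linear order can be found with $n-1$ calls of depth $1$, so the dependence on $n$ is optimal. Thus the many-one separation of~\cite{FGIM26} continues to hold with up to $n/\polylog(n)$ adaptive calls.

Our second result shows that the Turing closure of $\SA$ really is larger than $\SA^{dt}$. It concerns a problem of Thapen~\cite{Tha24}.

\paragraph{Least Number.} Given $x\in\{0,1\}^n$, output the smallest $i$ with $x_i=1$, or $\bot$ if there is none.

\medskip\noindent
Whether $\LN$ reduces to $\SA$ is the first open problem of~\cite{FGIM26}. We determine the cost of such a reduction.

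\begin{theorem}\label{thm:LN}
Every depth-$d$ many-one reduction from $\LN$ on $n$ bits to $\SA$ uses at least $2^{\lfloor n/(12d)\rfloor}$ holes, and $2^{\lceil n/d\rceil}$ holes suffice. In particular, $\LN\notin\SA^{dt}$.
\end{theorem}

\begin{corollary}\label{cor:closed}
$\SA^{dt}$ is not closed under Turing reductions.
\end{corollary}

As $\LN$ reduces to $\LOP$, each of the two theorems implies that $\LOP\notin\SA^{dt}$. The first makes the reductions stronger, and the second makes the separating problem weaker.

\subsection{Technical Highlights}

We prove Theorem~\ref{thm:main} with an adversary. It holds a linear order, together with a family of \emph{safe} sets of elements. Its invariant is that moving a safe set to the front of the order leaves all previous answers valid. If two elements can still be moved to the front at the end, then the algorithm does not know the minimum.

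\subsubsection*{Pseudo-Expectations That Remember Earlier Answers}
The argument of~\cite{FGIM26} uses the uniform distribution on orders, under which some hole has expected load less than $1$. With several calls, one would like to condition on the earlier answers, but it is hard to control what conditioning does to the distribution. We avoid conditioning. Our pseudo-expectation gives weight exactly $p^m$ to the event that $m$ given elements move to the front in a given sequence, provided that they form a safe set, and weight $0$ otherwise. This functional is locally non-negative for \emph{every} downward closed family of safe sets. Hence the same $p=\Theta(d^{-3})$ works for all calls.

\subsubsection*{Emptying a Hole}
A hole of pseudo-expected load less than $1$ need not be empty. We show that moving $O(d)$ elements empties it, in such a way that the moves which could refill it have constant total weight. The size of the instance plays no role here, because we take $1/p$ to be an integer. A pseudo-expected load below $1$ is then automatically below $1-p^{O(d)}$. A potential function combines the constraints from different calls, so that each call costs only $O(d^5)$ candidates for the minimum.

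\subsubsection*{Counting Empty Holes}
For Theorem~\ref{thm:LN} we count empty holes directly. If each of $12d$ bit flips changes the correct output, then flipping six of them at random overloads the holes that were empty. This doubles the number of empty holes in expectation, and for $\LN$ the step can be repeated $\lfloor n/(12d)\rfloor$ times.

\subsection{Related Works}

The closest work is~\cite{FGIM26}. It builds on the correspondence between $\SA$ and $\Sigma_2$-Sherali-Adams due to Fleming, Imrek, and Marciot~\cite{FIM25}, and on the lower bound of Dantchev, Martin, and Rhodes~\cite{DMR09}. We take two ideas from it: the use of pseudo-expectations against arbitrary weakenings, and the overloading of a hole by several simultaneous moves, which appears there in the form of hitting pairs and triples. For one call,~\cite{FGIM26} gives a linear depth bound, whereas Theorem~\ref{thm:main} gives $\Omega(n^{1/5})$. Proposition~\ref{prop:one} recovers the linear bound by a short argument.

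Korten and Pitassi~\cite{KP24} showed that $\SA$ does not reduce to $\LOP$. Hirsch and Volkovich~\cite{HV26} solve $\LOP$ with adaptive calls to approximate counting, and Theorem~\ref{thm:main} shows that $\SA$ cannot replace that oracle. In bounded arithmetic, the ordering principle is known to be unprovable in relativized $\mathsf T^1_2$ extended by the surjective \emph{weak} pigeonhole principle~\cite{AT14}, or by the pigeonhole principle for polynomial-time graphs~\cite{Nar24}. Neither of these is the strong surjective principle behind $\SA$. Inside $\mathsf{TFNP}$, failure of Turing closure is known for black-box $\mathsf{PPP}$~\cite{FGPR24} and $\mathsf{PWPP}$~\cite{Hub26}.

The block-by-block growth in the proof of Theorem~\ref{thm:LN} follows Beigel's lower bound for ODD-MAX-BIT~\cite{Bei94}. Indeed, a reduction yields a polynomial threshold representation of that function, so Beigel's theorem offers another route to the qualitative separation, with a weaker trade-off. Growth of coefficients also underlies the separation of $\mathsf{PLS}$ from $\mathsf{PPADS}$~\cite{GHJ22}. Finally, our pseudo-expectation is an ordered analogue of the alternating sums in Shearer's lemma~\cite{She85}, and our potential is of Erd\H{o}s--Selfridge type~\cite{ES73}. The proofs below do not rely on any of these results.

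\section{Preliminaries on Black-Box Reductions}

A query search problem assigns a nonempty set of solutions to each input $x$, which is accessed by reading its bits. The input to $\LOP$ consists of the bits $x_{i,j}$ indicating whether $i\prec j$. When $\prec$ is a linear order, the only solution is its minimum.

\begin{definition}
A \emph{call} is a finite set of \emph{answers}, together with a specification of which answers are \emph{valid} on each input. A \emph{$\SA$ call of depth $d$ and size $M$} is given by decision trees $C_1,\dots,C_M$ of depth at most $d$ with values in $[M+1]$. Its answers are the holes $h\in[M+1]$. We put $\load_h(x)=|\{a: C_a(x)=h\}|$, and $h$ is valid, or \emph{empty}, on $x$ if $\load_h(x)=0$.
\end{definition}

\begin{definition}
A \emph{many-one reduction of depth $d$} to $\SA$ is a $\SA$ call of depth $d$, together with a decision tree $g_h$ of depth at most $d$ for each hole, such that $g_h(x)$ is a solution for $x$ whenever $h$ is empty on $x$.

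A \emph{Turing reduction with $q$ calls} is a rooted tree of height at most $q$. Each internal node is labelled by a call and has one child for each answer, and each leaf is labelled by an output. An input $x$ \emph{can reach} a leaf if all answers on the path to that leaf are valid on $x$. Every leaf that $x$ can reach must be labelled by a solution for $x$.
\end{definition}

A reduction is \emph{efficient} if $d$, $\log M$ and $q$ are at most $\polylog(n)$. A decision tree of depth $d$ with $L$ leaves can be evaluated by one $\SA$ call of depth $d$, in which $L-1$ pigeons fill the leaves that are not reached. So direct queries to the input are calls, and a many-one reduction is a Turing reduction with two calls.

In~\cite{FGIM26}, each \emph{bit} of a pigeon's destination has its own decision tree. This changes the depth by a factor of at most $\lceil\log(M+1)\rceil$, and so does not affect which reductions are efficient.

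\section{Proof Complexity and Certified Calls}

The only property of $\SA$ needed for Theorem~\ref{thm:main} is that its totality has a Sherali-Adams proof. We state this property in terms of functions on linear orders.

A \emph{$k$-event} is a $\{0,1\}$-valued function on the linear orders of $[n]$ that depends only on the relative order of a set of at most $k$ elements. We fix one such set and call it the \emph{support} of the event. A conjunction of $d$ literals in the variables $x_{i,j}$ is a $2d$-event. Lists may contain repetitions throughout.

\begin{definition}\label{def:cert}
A call is \emph{$k$-certified} if there are finitely many tuples $(o_i,D_i,s_i,c_i)$ and a non-negative linear combination $\cJ$ of $k$-events with the following properties. Each $o_i$ is an answer, $D_i$ is a finite list of $k$-events, $s_i$ is a $k$-event, and $c_i\ge0$. Writing $\Lambda_i=\sum_{t\in D_i}t$,
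\begin{enumerate}
\item $o_i$ is valid on every linear order on which $\Lambda_i=0$, and
\item $\sum_i c_is_i(\Lambda_i-1)+\cJ=-1$ on all linear orders.
\end{enumerate}
\end{definition}

This is a Sherali-Adams refutation of the claim that no answer is valid. The first condition incorporates the $\Sigma_2$-weakening rule of~\cite{FIM25}. We place no bound on the size or the coefficients.

\begin{lemma}\label{lem:cert}
Every $\SA$ call of depth $d$ is $2d$-certified.
\end{lemma}
\begin{proof}
For each hole $h$, let $D_h$ list the paths of $C_1,\dots,C_M$ that end in a leaf labelled $h$. Then $\Lambda_h=\load_h$, and $\sum_h(\load_h-1)=M-(M+1)=-1$. Take $o_h=h$, $s_h=c_h=1$ and $\cJ=0$.
\end{proof}

\section{Separating LOP from the Turing Closure of Strong Avoid}

This section proves that a certified call rules out only a few candidates for the minimum.

\begin{theorem}\label{thm:adv}
Let $k\ge1$, and consider a tree of height at most $q$ whose calls are all $k$-certified. There is a leaf such that at least $n-2400\,qk^5$ elements of $[n]$ occur as the minimum of a linear order that can reach this leaf.
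\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cert} we can apply Theorem~\ref{thm:adv} with $k=2d$. If the reduction determines the parity of the minimum, then all these elements have the same parity. Hence $n-76800\,qd^5\le\lceil n/2\rceil$.
\end{proof}

For the rest of the section, fix
\[ p=\frac1{200k^3}. \]
A \emph{word} is a sequence of distinct elements of $[n]$, possibly empty. We write $\set(w)$ for the set of letters of $w$, and $v\sqsubseteq w$ if $v$ is a subsequence of $w$. The subsequence formed by the letters in $U$ is $w|_U$. For a linear order $\pi$, let $w*\pi$ be the order that begins with $w$ and continues with the remaining elements as ordered by $\pi$. If $v$ and $w$ have no common letter, then $(vw)*\pi=v*(w*\pi)$. For fixed $\pi$, the restriction of $w*\pi$ to a set $T$ depends only on $w|_T$.

We will twice count the words obtained by inserting into $w$ exactly $i$ new letters from a set of size $m$. Their number is
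\begin{equation}\label{eq:insert}
\binom mi(|w|+1)(|w|+2)\cdots(|w|+i)\ \le\ \big(m(|w|+1)\big)^i,
\end{equation}
since $(|w|+j)/j\le|w|+1$ for all $j\geq 1$.

\subsection{A Pseudo-Expectation on Words}

Let $\cA$ be a family of subsets of $[n]$ that contains $\emptyset$ and is closed under taking subsets. We write $w\in\cA$ to mean $\set(w)\in\cA$.

\begin{definition}
For a real-valued function $f$ on words, let
\[ \pe[f]=\sum_{u\in\cA}p^{|u|}\sum_{v\sqsubseteq u}(-1)^{|u|-|v|}f(v), \]
where $u$ and $v$ range over words. For $U\subseteq[n]$ and a word $w$ over $U$, the \emph{atom} $A_{U,w}$ is the indicator function of the words $y$ with $y|_U=w$.
\end{definition}

The functional $\pe$ is linear. Any $\{0,1\}$-valued function of $y|_U$ is a sum of atoms $A_{U,w}$, so it is enough to understand these.

\begin{lemma}\label{lem:atoms}
The following hold.
\begin{enumerate}
\item $\pe[1]=1$.
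\item $\pe[A_{U,w}]$ is an integer multiple of $p^{|U|}$.
\item If $w\notin\cA$, then $\pe[A_{U,w}]=0$.
\item If $w\in\cA$, $|U|\le8k^2$ and $|w|<8k$, then $\frac12p^{|w|}\le\pe[A_{U,w}]\le\frac32p^{|w|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the inner sum in the definition, with $f=A_{U,w}$. If $u$ has a letter outside $U$, then the subsequences with and without this letter cancel in pairs. If $u$ is a word over $U$, then only $v=w$ can contribute. Therefore
\[ \pe[A_{U,w}]=\sum_{\substack{u\in\cA,\ w\sqsubseteq u\\ \set(u)\subseteq U}}(-1)^{|u|-|w|}p^{|u|}. \]
The first item is the case $U=\emptyset$. The second holds because $1/p$ is an integer, and the third because $\cA$ is closed under subsets. For the fourth, $u=w$ contributes $p^{|w|}$. As $p|U|(|w|+1)\le 64/200<1/3$, the bound~\eqref{eq:insert} shows that the other terms have total absolute value at most $p^{|w|}\sum_{i\ge1}3^{-i}=\frac12p^{|w|}$.
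\end{proof}

\subsection{Answering One Call}

The next lemma is the main step. The word $w$ is the move that the adversary makes now, and $\cG$ lists the sets that it must avoid moving later.

\begin{lemma}\label{lem:one}
Let $\pi$ be a linear order and let $\cA$ be as above. For every $k$-certified call there are an answer $o$, a word $w\in\cA$ with $|w|<6k$, and a list $\cG$ of nonempty sets of size at most $k$ such that:
\begin{enumerate}
\item $\cG$ contains $\{a\}$ for every letter $a$ of $w$;
\item $\sum_{G\in\cG}p^{|G|}\le7/2$;
\item if $y$ is a word such that no member of $\cG$ is a subset of $\set(y)$ and $yw\in\cA$, then $o$ is valid on $(yw)*\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard a function $f$ on orders as the function $y\mapsto f(y*\pi)$ on words. A $k$-event with support $T$ then becomes a sum of atoms $A_{T,v}$.

\medskip\noindent\emph{Choosing the answer.}
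Apply $\pe$ to the identity in Definition~\ref{def:cert}. Lemma~\ref{lem:atoms} gives $\pe[1]=1$ and $\pe[\cJ]\ge0$, so $\pe[s_i(1-\Lambda_i)]>0$ for some $i$. Fix this $i$, put $o=o_i$, $D=D_i$ and $\Lambda=\Lambda_i$, and define
\[ \Delta(U,w)=\pe\big[A_{U,w}\,(1-\Lambda)\big]. \]
Expanding $s_i$ into atoms, we find $(U_0,w_0)$ with $|U_0|\le k$ and $\Delta(U_0,w_0)>0$. The function $A_{U_0,w_0}(1-\Lambda)$ is an integer combination of atoms on sets of size at most $2k$. By item 2 of Lemma~\ref{lem:atoms},
\begin{equation}\label{eq:gap}
\Delta(U_0,w_0)\ge p^{2k}.
\end{equation}

We also need an upper bound on $\Delta$. Suppose that $|U|\le7k^2$ and $|w|<7k$, and let $t\in D$ have support $T$. Then $A_{U,w}t$ is a sum of atoms $A_{U\cup T,u}$ with $|U\cup T|\le8k^2$ and $|u|<8k$, each of which has non-negative pseudo-expectation. In this range we therefore have
\begin{equation}\label{eq:pos}
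\pe[A_{U,w}\,t]\ge0\quad\text{for all }t\in D,\qquad\text{and}\qquad \Delta(U,w)\le\pe[A_{U,w}]\le\tfrac32p^{|w|}.
\end{equation}

\noindent\emph{Choosing the word.}
Let $B=12k^2$. Call a pair $(U,w)$, with $w$ a word over $U$, \emph{promising} if
\[ |w|<6k,\qquad |U|\le k(|w|+1),\qquad \Delta(U,w)\ge p^{2k}B^{-|w|}. \]
By~\eqref{eq:gap}, the pair $(U_0,w_0)$ is promising. Fix a promising pair $(U,w)$ with $|w|$ as large as possible. Then $|U|\le6k^2$, and~\eqref{eq:pos} gives $\pe[A_{U,w}]>0$, so $w\in\cA$. We claim that $\Lambda(w)=0$.

Suppose instead that $t(w)=1$ for some $t\in D$ with support $T$, and let $U'=U\cup T$. We have
\[ \Delta(U,w)=\sum_{w'}\Delta(U',w'), \]
where $w'$ ranges over the words obtained by inserting zero or more letters of $T\setminus U$ into $w$. All these pairs satisfy $|U'|\le7k^2$ and $|w'|<7k$, so~\eqref{eq:pos} applies to them. Since $t(w)=1$, we have $A_{U',w}t=A_{U',w}$. Thus $\Delta(U',w)$ is minus the sum of $\pe[A_{U',w}t']$ over the other entries $t'$ of $D$, and so $\Delta(U',w)\le0$.

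By~\eqref{eq:insert}, at most $(6k^2)^j=(B/2)^j$ of the words $w'$ have $j$ inserted letters. As $\sum_{j\ge1}2^{-j}=1$, one of them, with $j\ge1$ inserted letters, satisfies
\[ \Delta(U',w')\ge B^{-j}\Delta(U,w)\ge p^{2k}B^{-|w'|}. \]
Moreover $|U'|\le k(|w'|+1)$. The pair $(U',w')$ is not promising, by the maximality of $|w|$, so $|w'|\ge6k$. Using~\eqref{eq:pos} and $pB<1$, we get
\[ \tfrac32\ \ge\ p^{2k}(pB)^{-|w'|}\ \ge\ p^{2k}(pB)^{-6k}\ =\ (p^2B^3)^{-2k}. \]
This is impossible, because $p^2B^3=1728/40000<1/20$. The claim follows.

\medskip\noindent\emph{Choosing the forbidden sets.}
For $t\in D$ with support $T$, let $V_t$ be the set of words $v$ over $T\setminus U$ such that $vw\in\cA$ and $t(vw)=1$. These words are nonempty, as $\Lambda(w)=0$. The expansion of $A_{U,w}t$ into atoms on $U\cup T$ includes $A_{U\cup T,vw}$ for every $v\in V_t$, and all atoms in the expansion have non-negative pseudo-expectation. By Lemma~\ref{lem:atoms} and $\Delta(U,w)>0$,
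\[ \tfrac12p^{|w|}\sum_{t\in D}\sum_{v\in V_t}p^{|v|}\ \le\ \pe[A_{U,w}\Lambda]\ <\ \pe[A_{U,w}]\ \le\ \tfrac32p^{|w|}. \]
Let $\cG$ list $\set(v)$ for every $t\in D$ and $v\in V_t$, together with $\{a\}$ for every $a\in U$. Item 1 is immediate, and $\sum_{G\in\cG}p^{|G|}\le3+p|U|\le7/2$.

Finally, let $y$ be as in item 3. It has no letter in $U$. Suppose that $t(yw)=1$ for some $t\in D$ with support $T$, and put $v=y|_T$. Then $(vw)|_T=(yw)|_T$, so $t(vw)=1$. Also $vw\in\cA$, since $yw\in\cA$. Hence $v\in V_t$, and $\set(v)$ is a member of $\cG$ contained in $\set(y)$, a contradiction. So $\Lambda(yw)=0$, and $o$ is valid on $(yw)*\pi$.
\end{proof}

\subsection{Safe Sets}

Lemma~\ref{lem:one} may choose any short word in $\cA$. We must therefore define $\cA$ so that no such choice endangers the earlier answers too much.

\begin{definition}
Let $\cF$ be a list of nonempty subsets of $[n]$, each of size at most $k$, and put $W_\cF(K)=\sum_{F\in\cF}p^{|F\setminus K|}$. The \emph{cost} of adding an element $j\notin K$ to $K$ is
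\begin{equation}\label{eq:cost}
W_\cF(K\cup\{j\})-W_\cF(K)=(1-p)\sum_{F\in\cF:\ j\in F}p^{|F\setminus K|-1}.
\end{equation}
A set is \emph{$\cF$-safe} if it can be built from $\emptyset$ by adding its elements one at a time, in some order, each at cost at most $1/2$.
\end{definition}

\begin{lemma}\label{lem:safe}
The following hold.
\begin{enumerate}
\item The empty set is $\cF$-safe, and so is every subset of an $\cF$-safe set.
\item If $K$ is $\cF$-safe, then no member of $\cF$ is a subset of $K$, and $W_\cF(K)\le W_\cF(\emptyset)+|K|/2$.
\item At most $2kW_\cF(\emptyset)/p$ singletons are not $\cF$-safe.
\item Let $K$ be $\cF$-safe, and let $\cG$ be a list of nonempty sets of size at most $k$ that contains $\{a\}$ for all $a\in K$. Let $\cF'$ list the sets $F\setminus K$ for $F\in\cF$, followed by $\cG$. If $Y$ is $\cF'$-safe, then no member of $\cG$ is a subset of $Y$, and $K\cup Y$ is $\cF$-safe.
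\end{enumerate}
\end{lemma}
\begin{proof}
The right side of~\eqref{eq:cost} is non-decreasing in $K$. Omitting elements therefore never raises the cost of the remaining ones, which gives item 1. Adding the last missing element of a member of $\cF$ costs at least $1-p>1/2$. This gives the first part of item 2, and the second part follows by summing the costs. For item 3, the costs of adding $j$ to $\emptyset$, summed over all $j$, total at most $\sum_{F\in\cF}|F|p^{|F|-1}\le kW_\cF(\emptyset)/p$.

For item 4, the members of $\cF'$ are nonempty by item 2. By item 2 applied to $\cF'$, no member of $\cG$ is a subset of $Y$, and in particular $Y\cap K=\emptyset$. Build $K$ in an order that witnesses $\cF$-safety, and then add $Y$ in an order that witnesses $\cF'$-safety. When $j$ is added after a subset $Y'\subseteq Y$, its $\cF$-cost is exactly the contribution of the sets $F\setminus K$ to the $\cF'$-cost of adding $j$ to $Y'$. Hence it is at most $1/2$.
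\end{proof}

\subsection{Answering All Calls}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
We walk down from the root. After $r$ calls we hold an order $\pi$ and a list $\cF$ such that
\begin{itemize}
\item[(a)] $W_\cF(\emptyset)\le6kr$, and
\item[(b)] for every word $y$ such that $\set(y)$ is $\cF$-safe, all $r$ answers given so far are valid on $y*\pi$.
\end{itemize}
Initially $\pi$ is arbitrary and $\cF$ is empty.

To answer the next call, apply Lemma~\ref{lem:one} with $\cA$ the family of $\cF$-safe sets, as item 1 of Lemma~\ref{lem:safe} permits. We obtain $o$, $w$ and $\cG$, and we answer $o$. Put $\pi'=w*\pi$ and $K=\set(w)$, and form $\cF'$ as in item 4 of Lemma~\ref{lem:safe}. Then (a) is preserved, because
\[ W_{\cF'}(\emptyset)=W_\cF(K)+\sum_{G\in\cG}p^{|G|}\ \le\ W_\cF(\emptyset)+\frac{6k-1}2+\frac72\ \le\ 6k(r+1). \]
For (b), suppose that $\set(y)$ is $\cF'$-safe. By item 4, no member of $\cG$ is a subset of $\set(y)$, so $yw$ is a word, and $\set(yw)$ is $\cF$-safe. The earlier answers are valid on $y*\pi'=(yw)*\pi$ by the old invariant, and $o$ is valid on it by Lemma~\ref{lem:one}.

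We arrive at a leaf after at most $q$ calls. By item 3 of Lemma~\ref{lem:safe}, at most $2k\cdot6kq\cdot200k^3=2400\,qk^5$ singletons are then unsafe. For every safe $\{j\}$, the order $j*\pi$ has minimum $j$, and by (b) it can reach the leaf.
\end{proof}

\section{A Criterion for Turing Non-Reducibility of LOP}

It is shown in~\cite{FGIM26} that $\LOP$ has no efficient many-one reduction to a problem with low-degree Sherali-Adams refutations. This criterion also extends to Turing reductions.

As in~\cite{FIM25}, we describe a black-box $\TF$ problem $R$ on $m$ bits by DNFs $D_o$, where $o$ is a solution exactly when $D_o$ is false. A \emph{$\Sigma_2$-Sherali-Adams refutation of degree $d'$} for $R$ is an identity on $\{0,1\}^m$ of the form
\[ \sum_i\cJ_i\Big(\sum_{t\in D'_i}t-1\Big)+\cJ=-1. \]
Here each $D_i'$ is a DNF implied by some $D_{o_i}$, the functions $\cJ_i$ and $\cJ$ are non-negative combinations of conjunctions, and every conjunction involved has at most $d'$ literals. An \emph{$R$-call of depth $d$} computes each of the $m$ bits by a decision tree of depth at most $d$, and its valid answers are the solutions of the resulting instance.

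\begin{corollary}
Let $d,d'\ge1$. Consider a Turing reduction from $\LOP$ that uses input queries and $R$-calls of depth $d$, where $R$ has $\Sigma_2$-Sherali-Adams refutations of degree $d'$ at all the lengths used. Then it makes $\Omega(n/(dd')^5)$ calls. In particular, $\LOP$ has no efficient Turing reduction to any problem with refutations of polylogarithmic degree.
\end{corollary}
\begin{proof}
Substitute the decision trees of a call into the refutation. Each conjunction becomes a function computed by a decision tree of depth at most $dd'$. We replace it by the sum of the accepting paths of that tree, which are $2dd'$-events. The identity is preserved, and expanding each $\cJ_i$ puts it in the form of Definition~\ref{def:cert}. If the sum that replaces $\sum_{t\in D_i'}t$ vanishes, then $D_i'$ is false on the instance. So $D_{o_i}$ is false too, and $o_i$ is valid. Thus each $R$-call is $2dd'$-certified, as is each input query by Lemma~\ref{lem:cert}. Now apply Theorem~\ref{thm:adv}.
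\end{proof}

\section{Separating Least Number from Strong Avoid}

Given a $\SA$ call, let $e(x)\ge1$ be the number of holes that are empty on $x$. There are $M$ pigeons in $M+1-e(x)$ occupied holes, so
\begin{equation}\label{eq:excess}
\sum_h\max\{\load_h(x)-1,\,0\}=e(x)-1.
\end{equation}
Let $x^S$ denote $x$ with the bits in $S$ flipped, and let $x^j=x^{\{j\}}$.

\begin{lemma}\label{lem:double}
Consider a depth-$d$ many-one reduction to $\SA$ from a problem with unique solutions. Let $x$ be an input, and let $I$ be a set of $12d$ coordinates such that $x$ and $x^j$ have different solutions for each $j\in I$. Then $e(x^S)\ge2e(x)+1$ for some $S\subseteq I$.
\end{lemma}

We first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:LN}]
For the lower bound, take $r=\lfloor n/(12d)\rfloor$ disjoint intervals of length $12d$ in $[n]$. Starting from $x=0^n$, apply Lemma~\ref{lem:double} to the intervals from right to left, each time replacing $x$ by $x^S$. When an interval is processed, all ones of $x$ lie to its right. Flipping any $j$ in the interval changes the solution to $j$, so the lemma applies. At the end, at least $2^r$ holes are empty.

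For the upper bound, we turn the exponential-coefficient refutation in~\cite{FGIM26} into a reduction on blocks. Split $[n]$ into $r=\lceil n/d\rceil$ consecutive blocks of length at most $d$. The holes are the strings $z\in\{0,1\}^r$, and the pigeons are the nonzero strings. For $z\neq0$, let $i(z)$ be the position of its first one. Pigeon $z$ reads block $i(z)$. It goes to hole $z$ if that block is all zero, and otherwise to the hole obtained from $z$ by clearing bit $i(z)$. The tree $g_z$ outputs the position of the first one in block $i(z)$, if there is one, and $g_0$ outputs $\bot$.

If $x=0^n$, then only hole $0$ is empty. Otherwise, let $i^*$ be the first nonzero block. A hole $z\ne0$ with $i(z)<i^*$ receives pigeon $z$. A hole $z$ with $z=0$ or $i(z)>i^*$ receives the pigeon obtained from $z$ by setting bit $i^*$. So every empty hole has $i(z)=i^*$ and gives the correct output.
\end{proof}

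\begin{proof}[Proof of Corollary~\ref{cor:closed}]
For an interval $I$, consider the depth-$1$ call with pigeons $I$ and holes $I\cup\{\bot\}$, in which pigeon $j$ goes to $\bot$ if $x_j=1$ and to $j$ otherwise. Any empty hole reveals whether $x$ has a one in $I$. Binary search therefore solves $\LN$ with $\lceil\log(n+1)\rceil$ calls, while $\LN\notin\SA^{dt}$ by Theorem~\ref{thm:LN}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Let $S$ be a uniformly random $6$-element subset of $I$, and fix a hole $h$ that is empty on $x$. We show that $\mathbb E[\load_h(x^S)]\ge3$.

Call $j\in I$ \emph{active} if $g_h$ does not read coordinate $j$ on input $x$. At least $11d$ coordinates are active. For an active $j$, the output $g_h(x^j)=g_h(x)$ is wrong for $x^j$, so some pigeon $a_j$ goes to $h$ on $x^j$. Let $P_j$ be the set of coordinates that $C_{a_j}$ reads on $x^j$. We have $j\in P_j$, since otherwise $a_j$ would also go to $h$ on $x$.

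Say that an active $j$ \emph{survives} if $P_j\cap S=\{j\}$. In this case $C_{a_j}$ follows the same path on $x^S$ as on $x^j$. It therefore goes to $h$, and $j$ is the only element of $S$ that it reads. Distinct survivors thus give distinct pigeons in $h$. Each active $j$ survives with probability at least
\[ \frac6{12d}\Big(1-\frac{5(d-1)}{12d-1}\Big)\ \ge\ \frac7{24d}, \]
so $\mathbb E[\load_h(x^S)]\ge77/24>3$. Summing over the holes that are empty on $x$ and using~\eqref{eq:excess}, we obtain $\mathbb E[e(x^S)-1]\ge2e(x)$.
\end{proof}

For $\LOP$ the doubling can be continued indefinitely. This gives a short proof of the linear many-one bound of~\cite{FGIM26}.

\begin{proposition}\label{prop:one}
For $n\geq2$, every many-one reduction from $\LOP$ to $\SA$ has depth $d\ge n/24$, regardless of its size.
\end{proposition}
\begin{proof}
Clearly $d\geq1$. Suppose that $n>24d$. Choose a linear order $\pi$ that maximizes the number of empty holes, and a set $I$ of $24d$ elements other than its minimum. Let $y\in\{0,1\}^I$ encode the order obtained from $\pi$ by moving the selected elements to the front, keeping their relative order. Each comparison depends on at most two bits of $y$, so the reduction has depth at most $2d$ in $y$. Flipping any one bit of $y=0$ changes the minimum. Lemma~\ref{lem:double} now yields a linear order with more empty holes than $\pi$, a contradiction.
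\end{proof}

\section{Open Problems}

\paragraph{The Dependence on Depth.}
We have not tried to optimize the exponent $5$ in Theorem~\ref{thm:main}. On linear orders, $O(n/d)$ calls of depth $d$ suffice, and Proposition~\ref{prop:one} matches this for many-one reductions. Are $\Omega(n/d)$ calls always necessary?

\paragraph{A Hierarchy in the Number of Calls.}
Theorem~\ref{thm:LN} and binary search separate many-one reductions from reductions with logarithmically many calls. Are $q+1$ efficient calls to $\SA$ more powerful than $q$ calls for every $q$? It would also be useful to have a proof system that characterizes the Turing closure of $\SA$, as $\Sigma_2$-Sherali-Adams with unary coefficients does for many-one reductions~\cite{FIM25}.

\end{document}
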